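\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Onset of Hyperchaos at the Resonant Double Hopf Points of a Modified Chen System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-dimensional modified Chen system is studied near the double Hopf points at which the two frequencies coincide. We prove that hyperchaos is born at every such point: arbitrarily close to it there is an open set of parameters for which the system has an arbitrarily small hyperbolic horseshoe with two positive Lyapunov exponents.

Moreover, for an explicit range of these points the hyperchaotic parameters can be taken in the dissipative region. The proof needs no computer assistance and no genericity assumption.
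\end{abstract}

\section{Introduction}

Since R\"ossler's example \cite{Ros}, flows with two positive Lyapunov exponents have been reported in many models, usually on the evidence of simulations. For R\"ossler's own system a computer-assisted proof was given in \cite{WSB}.

In this paper we deal with the modification of the Chen system proposed in \cite{Gao}. To explain how its hyperchaos arises, Gambino and Choudhury \cite{GC} located its double Hopf points and derived a cubic normal form, which predicts cycles and tori. Routes to chaos were explored further in \cite{GCC}, and cycles born at a zero-Hopf point of a related system were obtained in \cite{Maza}. None of these works proves that the system is chaotic, or that the double Hopf bifurcation produces hyperchaos.

Our aim is to prove both. We consider the boundary of the double Hopf set found in \cite{GC}, where the two frequencies merge. We show that every point of this boundary is a limit of open sets of parameters with horseshoes that have two expanding directions and shrink to the equilibrium. The Theorem in Section 5 gives the precise statement.

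A truncated normal form cannot give this result. It is rotationally symmetric at every order, and the symmetry forces an additional zero exponent on its chaotic sets. One must therefore control an effect beyond all orders. Effects of this kind are responsible for chaos in generic Hopf-zero \cite{BIS} and Hamiltonian Hopf unfoldings \cite{GG,BMS}. There the conclusion rests on a nonzero Stokes constant, which for a given system is normally evaluated numerically. Bifocal homoclinic orbits, which we also use, were found in generic nilpotent unfoldings in \cite{BIR}. We know of no earlier proof that hyperchaos bifurcates from a double Hopf point of a given system.

In Section 2 we embed the system in a family which contains a Hamiltonian limit. In Section 3 we compute the resonant normal form, whose general theory is in \cite{GKL}, and continue the Hocking--Stewartson pulse \cite{HS} to homoclinic orbits of the full system. In Section 4 we prove that the invariant manifolds split in the Hamiltonian limit, by taking the modulus of a Fourier transform as in \cite{BLS}. Analyticity carries the splitting to the original system. In Section 5 we construct the horseshoe. That section builds on Shilnikov's analysis of the bifocus \cite{Sh,FS}, but two parameters are tuned so as to obtain a second expanding direction even when volume is contracted.

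\section{Linear analysis and resonant double Hopf points}

The modified Chen system is
\begin{equation}\label{chen}
\left\{\begin{array}{l}
\dot x_1=a(x_2-x_1)\\
\dot x_2=-dx_1-x_1x_3+cx_2-x_4\\
\dot x_3=x_1x_2-bx_3\\
\dot x_4=x_1+k.
\end{array}\right.
\end{equation}
Its divergence is $c-a-b$. For $ab\ne0$ its only equilibrium is
$$E=\left(-k,\,-k,\,k^2/b,\,k(d-c+k^2/b)\right).$$
By \cite{GC}, $E$ is a double Hopf point with distinct frequencies when $b/a>2$, $c=a+b$, $d=a+b-(3k^2+1)/b$ and $k^2>(a+b^3+2b\sqrt{ab})/(b-2a)$. We call \emph{resonant double Hopf points} the boundary points
\begin{equation}\label{res}
\frac ba>2,\qquad c=a+b,\qquad d=a+b-\frac{3k^2+1}{b},\qquad k^2=\frac{a+b^3+2b\sqrt{ab}}{b-2a},
\end{equation}
at which the characteristic polynomial is $(s^2+\sqrt{ab})^2$.

Note that the three-tori contemplated in \cite{GC} can exist only if $c=a+b$. Indeed, an embedded invariant three-torus bounds an invariant region of $\R^4$ with finite volume, and the flow multiplies volume by $e^{(c-a-b)t}$.

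Let $(x,y,z,w)=(x_1,x_2,x_3,x_4)-E$. Eliminating $y$ gives
$$\ddot x+(a-c)\dot x+a(d-c+k^2/b)x+a(x-k)z+aw=0 .$$
Near \eqref{res} we put $h=(b-2a)/(3b)\in(0,1/3)$ and introduce the coordinates $(X,\dot X,Y,V)$, where
$$X=-\frac{3kx}{2},\qquad V=\frac{x^2/2-kx-az}{2hb},\qquad Y=-3hbk^2V-\frac{3akw}{2}.$$
For $\sigma>0$, replace $(t,X,Y,V)$ by $(t/\sigma,\sigma^2X,\sigma^4Y,\sigma V)$. Then \eqref{chen} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\ddot X+\ell\dot X+qX+Y+X^2-2h\beta VX+\dfrac{2h\beta^2}{3P}X^3=0\\[2mm]
\dot Y=PV+e_0X-h\beta X^2\\[1mm]
\dot V=-\beta V+X+\dfrac{h\beta^2}{P}X^2,
\end{array}\right.
\end{equation}
with
\begin{equation}\label{par}
\begin{gathered}
\sigma\beta=b,\qquad \sigma\ell=a-c,\qquad \sigma^2q=a(d-c+k^2/b)+k^2,\\
\sigma^3e_0=a-3hbk^2,\qquad \sigma^4P=3hb^2k^2 .
\end{gathered}
\end{equation}
The characteristic polynomial of \eqref{sys} is
$$Q(s)=s(s+\beta)(s^2+\ell s+q)+e_0(s+\beta)+P .$$
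Thus $\beta$ and an arbitrary monic quartic $Q$ determine $\ell,q,e_0$ and $P=Q(-\beta)$ polynomially. We use $(h,\beta,Q)$ as parameters, with $Q$ close to $(s^2+1)^2$.

Every such system with $\beta\neq0$ comes from \eqref{chen}. To see this, take
$$\sigma^2=\frac{(1-3h)\beta^2}{2Q(0)},\qquad b=\sigma\beta,\qquad a=\frac{(1-3h)b}{2},$$
and solve \eqref{par} for $k^2,c,d$. The relation for $e_0$ then holds because $\sigma^4Q(0)=ab$. Once the sign of $k$ is chosen, this correspondence is continuous. The points \eqref{res} correspond to $Q=(s^2+1)^2$ and $\beta=b/(ab)^{1/4}$.

The family \eqref{sys} is analytic also at $\beta=0$, a value which corresponds to no Chen system. With $\partial=d/dt$, elimination of $Y$ gives
\begin{equation}\label{scal}
Q(\partial)X+\partial(\partial+\beta)\Big[X^2-2h\beta VX+\frac{2h\beta^2}{3P}X^3\Big]-h\beta\,\partial(X^2)=0 .
\end{equation}

\section{Normal form and post-bifurcation homoclinic orbits}

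From now on $h\in(0,1/3)$ is fixed and $\beta$ ranges over a bounded interval $|\beta|<\beta_{\max}$. We choose $Q$ with the roots
\begin{equation}\label{roots}
s_\pm=i+\eps(\pm m-\delta/2),\qquad m=1+i\alpha,
\end{equation}
and their conjugates. Here $\eps\ge0$ is small, and $\delta,\alpha$ are real and bounded. For $\beta\ne0$ the divergence of \eqref{chen} is then
\begin{equation}\label{div}
c-a-b=-2\sigma\eps\delta .
\end{equation}

Each solution of the linearized system can be written uniquely as $X=A+\bar A$ with $(\partial-s_+)(\partial-s_-)A=0$. Hence $A$ and $B=\dot A-iA$ are linear coordinates. In them the linear part commutes with the rotations $(A,B)\mapsto e^{i\varphi}(A,B)$.

Consider the monomial vector fields which do not commute with these rotations. They include all those of even degree. On their span the homological operator is invertible for small $\eps$, since at $\eps=0$ its eigenvalues there are nonzero integer multiples of $i$. We remove these terms in degrees $2,3,4$, using only noncommuting monomials at each step. The transformations are then unique and analytic in the parameters. Taking finally $\dot A-iA$ as the new $B$, we get the analytic system
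\begin{equation}\label{nf}
\begin{aligned}
\dot A&=iA+B,\\
\dot B&=(i-\eps\delta)B+\eps^2(m^2-\delta^2/4)A+G(A,B)+O\big((|A|+|B|)^5\big).
\end{aligned}
\end{equation}
The coefficients of the cubic polynomial $G$ differ by $O(\eps|\delta|+\eps^2)$ from their values at $\eps=0$, where
$$G=\kappa_0|A|^2A+\kappa_1|A|^2B+\kappa_2A^2\bar B+(\text{terms at least quadratic in }B,\bar B).$$

To compute the $\kappa_j$, let $\eps=0$ and $\beta\ne0$; the case $\beta=0$ follows by continuity. Put $D=1+\beta^2$, so that $P=D^2$. Insert into \eqref{scal} the expansion $X=A+\bar A+X_2+X_3+\dots$ in homogeneous polynomials, together with $V=(\partial+\beta)^{-1}(X+h\beta^2X^2/P)$. The quadratic part of \eqref{scal} has the symmetric symbol $z(z+\beta)n(s,s')$, where now $z=s+s'$ and
$$n(s,s')=1-h\beta\Big(\frac1{s+\beta}+\frac1{s'+\beta}+\frac1{z+\beta}\Big).$$
This determines $X_2$.

In degree three we keep the terms which rotate like $A$. On them the derivative along the linear flow is $i+B\partial_A+\bar B\partial_{\bar A}$. So $Q(\partial)X_3$ is at least quadratic in $B,\bar B$, while $Q(\partial)A$ contributes $(\partial+i)^2G$. Modulo terms quadratic in $B,\bar B$, it follows that $G$ is obtained by applying to $A\cdot A\cdot\bar A$ the symbol
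$$\kappa=\frac{s(s+\beta)}{(s+i)^2}\Big[\Gamma(s_1,s_2;s_3)+\Gamma(s_1,s_3;s_2)+\Gamma(s_2,s_3;s_1)-\frac{2h\beta^2}{D^2}\Big],$$
where $s_j$ differentiates the $j$th factor, $s=s_1+s_2+s_3$, and
$$\Gamma(s_1,s_2;s_3)=\frac{2z(z+\beta)}{(z^2+1)^2}\,n(s_1,s_2)\,n(z,s_3)+\frac{2h^2\beta^3}{D^2(z+\beta)},\qquad z=s_1+s_2 .$$
Therefore $\kappa_0,\kappa_1,\kappa_2$ are the values of $\kappa$, $2\partial_{s_1}\kappa$, $\partial_{s_3}\kappa$ at $(i,i,-i)$. With $\xi=\beta^2$ they are
\begin{equation}\label{kappa}
\kappa_0=\frac{p_1+i\beta p_2}{18D^2},\qquad \kappa_1=-\frac{ip_3}{27D^2},\qquad \kappa_2=\frac{\beta p_4+ip_5}{18D^2},
\end{equation}
where
\begin{align*}
p_1&=2(\xi-2)D^2-3h\xi(3+4\xi+4\xi^2)+h^2\xi(23+20\xi+18\xi^2),\\
p_2&=6(1-2h)+3(4-9h-h^2)\xi+6(1-h)(1-3h)\xi^2,\\
p_3&=(8+14\xi)D^2-3h\xi(33+52\xi+28\xi^2)+h^2\xi(53+176\xi+126\xi^2),\\
p_4&=20D^2-8h(5+18\xi+10\xi^2)+4h^2\xi(26+15\xi),\\
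p_5&=(4-18\xi)D^2+3h\xi(19+60\xi+36\xi^2)-h^2\xi(39+236\xi+162\xi^2).
\end{align*}
Since $p_2>0$, the coefficient $\kappa_0$ is real only for $\beta=0$, where it equals $-2/9$. In particular $\kappa_0\notin[0,\infty)$.

The sign of the divergence will be governed by
\begin{equation}\label{Delta}
\Delta=\tfrac13\im\kappa_0\,\im\kappa_1-\re(\bar\kappa_0\kappa_2)=\frac{\beta}{972D^4}\sum_{j=0}^5N_j\xi^j ,
\end{equation}
where expansion of $-(2p_2p_3+9p_1p_4+9p_2p_5)/3$ gives
\begin{align*}
N_0&=136(1-2h),\\
N_1&=692-2190h+590h^2+1780h^3,\\
N_2&=1408-6346h+5553h^2+6166h^3-7421h^4,\\
N_3&=1432-8690h+14898h^2-1630h^3-10682h^4,\\
N_4&=(1-3h)(728-3558h+4508h^2-70h^3),\\
N_5&=148(1-3h)^3(1-h).
\end{align*}
The polynomials $N_1,N_2,N_3$ and the cubic factor of $N_4$ decrease on $[0,1/3]$. At $h=0.33$ they exceed $97$, $52$, $1$ and $42$ respectively. Hence
\begin{equation}\label{pos}
\Delta>0\qquad\text{for }\beta>0,\ 0<h\le0.33 .
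\end{equation}

Now let $\eps>0$, fix a phase $\varphi\in\R/2\pi\mathbb Z$, and put $A=\eps e^{i(t+\varphi)}U(\tau)$ with $\tau=\eps t$. System \eqref{nf} is equivalent to
\begin{equation}\label{env}
U''+\delta U'-(m^2-\delta^2/4)U-\kappa_0|U|^2U=\eps\,\mathcal N,
\end{equation}
where
$$\mathcal N=\kappa_1|U|^2U'+\kappa_2U^2\bar U'+O(\eps+|\delta|).$$
The term $\mathcal N$ is at least cubic in $(U,U')$, and it depends on $\tau$ explicitly only through $e^{i(\tau/\eps+\varphi)}$. As a map into $L^2$ it is thus real analytic in $(U,\delta,\alpha,\varphi,\beta)$ for $U$ in bounded subsets of $H^2$, with bounds uniform in $\eps$. We look for $U$ in
$$\mathcal H=\{U\in H^2(\R,\mathbb C):\ \im U(0)=\re U'(0)=0\}.$$

Let $S=\sech\tau$ and $\eta=\tanh\tau$. If the right side of \eqref{env} is dropped, then $\delta=0$, $\alpha=\alpha_0$ and $U_0=RS^{1+i\alpha_0}$ is a solution, provided that
\begin{equation}\label{pulse}
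K:=(1+i\alpha_0)(2+i\alpha_0)=-R^2\kappa_0 .
\end{equation}
The argument of $K$ increases from $-\pi$ to $\pi$ with $\alpha_0$. So \eqref{pulse} determines $R>0$ and $\alpha_0$ as analytic functions of $\beta$, and $\alpha_0$ vanishes only at $\beta=0$. Writing $m$ for $1+i\alpha_0$, the linearization at this pulse is
$$\mathcal M(W,\delta_1,\alpha_1)=W''-m^2W-\kappa_0(2|U_0|^2W+U_0^2\bar W)+\delta_1U_0'-2im\alpha_1U_0 .$$

\begin{lemma}\label{lin}
Let $W\in H^2$, $\delta_1,\alpha_1\in\R$ and $\varrho\in\mathbb C$ satisfy $\mathcal M(W,\delta_1,\alpha_1)=\varrho\,\eta S^2U_0$. Then
$$\alpha_1=0,\qquad (10+3\alpha_0^2)\,\delta_1=-2\re\big(\varrho(1+\bar m)\big).$$
If $\varrho=0$, then $W$ is a real linear combination of $iU_0$ and $U_0'$.
\end{lemma}

\begin{proof}
Let $\mathcal LZ=Z''-2m\eta Z'+KS^2(Z+\bar Z)$. The equation reads
$$\mathcal L(W/U_0)=\delta_1m\eta+2im\alpha_1+\varrho\eta S^2 .$$
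Direct differentiation gives $\mathcal L(i)=\mathcal L(m\eta)=0$ and
\begin{align*}
\mathcal L(i\log S)&=2im-i(1+2m)S^2,\\
\mathcal L(i\alpha_0\tau+m\eta\log S)&=2m\eta-m(3+2m)\eta S^2 .
\end{align*}
Hence $Z=W/U_0-i\alpha_1\log S-\frac12\delta_1(i\alpha_0\tau+m\eta\log S)$, as a function of $\eta$, satisfies
\begin{multline}\label{fuchs}
(1-\eta^2)Z_{\eta\eta}-2(1+m)\eta Z_\eta+K(Z+\bar Z)\\
=i(1+2m)\alpha_1+\big(\tfrac12\delta_1m(3+2m)+\varrho\big)\eta .
\end{multline}
Together with its conjugate, this is a linear system for $(Z,\bar Z)$ with regular singular points at $\pm1$ and $\infty$.

The exponents at $\eta=1$ are $0,0,-m,-\bar m$, so \eqref{fuchs} has a solution analytic there. Its difference from $Z$, multiplied by $U_0$, solves the homogeneous linearized equation and is bounded as $\tau\to+\infty$. Such solutions form a real plane, which is spanned by $iU_0$ and $U_0'=-m\eta U_0$. So $Z$ is analytic at $\eta=1$, and likewise at $\eta=-1$. It therefore extends to an entire function of polynomial growth, that is, to a polynomial.

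Let $Z$ have degree $j$ and leading coefficient $c_j$. The coefficient of $\eta^j$ on the left of \eqref{fuchs} is $-j(j+1+2m)c_j+K(c_j+\bar c_j)$. This real linear map of $c_j$ has determinant
$$j(j-1)\big[(j+3)(j+4)+6\alpha_0^2\big],$$
which is positive for $j\ge2$. Thus $Z=c_0+c_1\eta$, with
\begin{gather*}
2K\re c_0=i(1+2m)\alpha_1,\\
2i(1+m)(\alpha_0\re c_1-\im c_1)=\tfrac12\delta_1m(3+2m)+\varrho .
\end{gather*}
Multiply the first equation by $\bar K$ and take imaginary parts: this gives $(6+3\alpha_0^2)\alpha_1=0$. Multiply the second by $1+\bar m$ and take real parts: this gives the formula for $\delta_1$. If $\varrho=0$, it follows that $\delta_1=0$, $c_0\in i\R$ and $c_1\in m\R$.
\end{proof}

\begin{proposition}\label{hom}
For all small $\eps>0$, all $\varphi$ and $|\beta|<\beta_{\max}$, equation \eqref{env} has a unique solution $(U,\delta,\alpha)\in\mathcal H\times\R^2$ in a fixed neighbourhood of $(U_0,0,\alpha_0)$. It is analytic in $(\varphi,\beta)$ and satisfies, uniformly in these variables,
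\begin{equation}\label{asym}
U=U_0+O(\eps),\qquad \alpha=\alpha_0+O(\eps),\qquad \delta=\frac{2R^4\Delta}{10+3\alpha_0^2}\,\eps+O(\eps^2).
\end{equation}
Let $\gamma$ be the corresponding homoclinic solution of \eqref{nf}, and $F$ the vector field. The triples $(w,\delta_1,\alpha_1)$ with $w$ bounded and
\begin{equation}\label{var}
\dot w=DF(\gamma)w+\delta_1\partial_\delta F(\gamma)+\alpha_1\partial_\alpha F(\gamma)
\end{equation}
form a plane, with basis $(\dot\gamma,0,0)$ and $\partial_\varphi(\gamma,\delta,\alpha)$.
\end{proposition}

\begin{proof}
The operator $W\mapsto W''-m^2W$ is invertible from $H^2$ to $L^2$. The remaining terms of $\mathcal M$ are compact, and $\mathcal H$ has codimension two. So $\mathcal M:\mathcal H\times\R^2\to L^2$ is Fredholm of index zero. It is injective by Lemma \ref{lin}, because no nonzero combination of $iU_0$ and $U_0'$ lies in $\mathcal H$. The contraction principle gives existence, uniqueness and the $O(\eps)$ bounds. The linearization at the solution is still invertible, so the implicit function theorem gives analyticity.

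Equation \eqref{env} now yields
$$\mathcal M(U-U_0,\delta,\alpha-\alpha_0)=\eps\varrho\,\eta S^2U_0+O(\eps^2),\qquad \varrho=-R^2(\kappa_1m+\kappa_2\bar m).$$
Recall that $\kappa_1$ is imaginary and that $3\alpha_0=-R^2\im\kappa_0$. Therefore
$$-\re\big(\varrho(1+\bar m)\big)=R^2\big(-\alpha_0\im\kappa_1+\re(\kappa_2\bar K)\big)=R^4\Delta,$$
and Lemma \ref{lin} gives \eqref{asym}.

Bounded solutions of \eqref{var} decay exponentially, since the origin is hyperbolic. They therefore correspond to the kernel of the linearization of \eqref{env} on $H^2\times\R^2$, which has dimension two. Both stated triples solve \eqref{var}, and it remains to see that they are independent. The function $\re(\bar AB)$ vanishes at $\gamma(0)$ for every $\varphi$, but its derivative along the flow there is $\eps^4(-R^2+O(\eps))\ne0$. Finally, $\partial_\varphi\gamma\ne0$ because $\arg A(0)=\varphi$.
\end{proof}

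\section{Splitting of the invariant manifolds}

For a truncated normal form, $(\delta,\alpha)$ would not depend on $\varphi$, and the stable and unstable manifolds would coincide. We exclude this for the full system at $\beta=0$, where \eqref{scal} reduces to $Q(\partial)X+\partial^2(X^2)=0$. For even $Q$ this is the travelling wave form of the Ostrovsky equation.

\begin{lemma}\label{split}
Let $\beta=0$. For every small $\eps>0$, the map $\varphi\mapsto(\delta,\alpha)$ of Proposition \ref{hom} is not constant.
\end{lemma}

\begin{proof}
At $\beta=0$ the change $(t,X,Y,V)\mapsto(-t,X,Y,-V)$ turns $Q(s)$ into $Q(-s)$, that is, $(\delta,\alpha)$ into $(-\delta,-\alpha)$. It acts by $(A,B)\mapsto(\bar A,-\bar B)$ in the linear coordinates. Since the normalizing transformations are unique, it acts in the same way in \eqref{nf}.

Denote by $X_\varphi,V_\varphi$ the components of the homoclinic solution with phase $\varphi$. The pulse $U_0$ is now real and even, so uniqueness in Proposition \ref{hom} gives
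$$(\delta,\alpha)(-\varphi)=-(\delta,\alpha)(\varphi),\qquad X_{-\varphi}(t)=X_\varphi(-t).$$
In particular $X_\pi$ is even. Moreover,
\begin{equation}\label{neg}
X_\pi(0)=-2\eps R+O(\eps^2)<0 .
\end{equation}

Suppose that $(\delta,\alpha)$ is constant. Then it is zero, and $Q(s)=s^4+qs^2+P$ with $q=2(1-\eps^2)$ and $P=(1+\eps^2)^2$. System \eqref{sys} becomes
$$X=\dot V,\qquad \partial^4V+q\ddot V+PV+\partial(\dot V^2)=0 .$$
Its homoclinic solutions are the nonzero critical points of $I/2-J/3$ in $H^2(\R)$, where
$$I(V)=\int(\ddot V^2-q\dot V^2+PV^2)\,dt,\qquad J(V)=\int\dot V^3\,dt .$$
Since $q^2<4P$, the form $I$ defines a norm equivalent to that of $H^2$.

The nontrivial orbits in the unstable manifold of the origin form a circle. By the independence of $\dot\gamma$ and $\partial_\varphi\gamma$, the map sending $\varphi$ to its orbit is a local diffeomorphism between circles, and so it is onto. Hence every nonzero critical point is a translate of some $V_\varphi$. The functional is constant along this smooth curve of critical points, and $I=J$ at each of them. Thus $J/I^{3/2}$ takes the same value at all nonzero critical points.

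The supremum $M>0$ of $J/I^{3/2}$ is attained. This is known \cite{LL}, and we recall the argument. Take a maximizing sequence with $I(V_n)=1$. As $J(V_n)\le\|\dot V_n\|_\infty\|\dot V_n\|_2^2$, after translations a subsequence has a weak limit $V\neq0$. Then $I(V_n-V)\to1-I(V)$ and $J(V_n-V)\to M-J(V)$. Hence
$$M\le M\big[I(V)^{3/2}+(1-I(V))^{3/2}\big],$$
which forces $I(V)=1$ and $J(V)=M$.

A multiple of a maximizer is a critical point. Consequently every $V_\varphi$ is a maximizer, and in particular $V_\pi$ is one.

The Fourier transform $\hat X$ of $X_\pi=\dot V_\pi$ is real, even and integrable. It is also real analytic, since $X_\pi$ decays exponentially. Replacing $\hat X$ by $|\hat X|$ produces another real function of $H^2$ with the same value of $I$. On the other hand,
$$J(V_\pi)=\frac1{4\pi^2}\iint\hat X(\omega)\hat X(\omega')\hat X(\omega+\omega')\,d\omega\,d\omega' .$$
By maximality the integrand is everywhere nonnegative. Taking $\omega'=\omega$, we find $\hat X(2\omega)\ge0$ on the dense set where $\hat X(\omega)\ne0$. So $\hat X\ge0$ and $X_\pi(0)>0$, which contradicts \eqref{neg}.
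\end{proof}

\section{Hyperchaotic dynamics near the resonant points}

By a \emph{hyperchaotic horseshoe} we mean a compact invariant set with the following two properties:
\begin{enumerate}
\item it is uniformly hyperbolic, with a two-dimensional unstable bundle and a one-dimensional stable bundle;
\item the flow on it is a suspension of the shift on the binary sequences with no two consecutive $1$'s.
\end{enumerate}
Such a set has positive topological entropy and infinitely many periodic orbits. Every invariant measure on it has two positive Lyapunov exponents. It persists under $C^1$-small changes of the vector field \cite[Section 18.2]{KH}.

We shall use Sternberg's theorem with parameters \cite{Tak,IY}: if a smooth family of vector fields has, at one parameter value, a hyperbolic equilibrium without resonances, then for every finite $r$ the family is locally linearized by coordinates which are $C^r$ in the variables and the parameters.

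\begin{proposition}\label{horse}
Let $F$ be a smooth family of vector fields in $\R^4$ with parameters $(\nu,\zeta)$. Let the origin be an equilibrium with eigenvalues $\Lambda_u=\lambda_u+i\omega_u$, $\Lambda_s=-\lambda_s+i\omega_s$ and their conjugates, where $\lambda_{u,s},\omega_{u,s}>0$. Suppose that for $\zeta=0$ there is a homoclinic solution, continuous in $\nu$ in the uniform norm, and denote it by $\gamma$ at $\nu=\nu_0$. Assume that:
\begin{itemize}
\item[(i)] at $(\nu_0,0)$, the ratio $\lambda_s/\lambda_u$ is irrational and lies in $(6/7,7/6)$, and $\omega_s/\omega_u$ is not an integer;
\item[(ii)] along $\zeta=0$, the ratio $\omega_s/\omega_u$ is not constant in any neighbourhood of $\nu_0$;
\item[(iii)] at $(\nu_0,0)$, if $w$ is bounded and $\dot w=DF(\gamma)w+\zeta_1\partial_\zeta F(\gamma)$, then $\zeta_1=0$ and $w\in\R\dot\gamma$.
\end{itemize}
Then there are parameters arbitrarily close to $(\nu_0,0)$ for which $F$ has a hyperchaotic horseshoe in any prescribed neighbourhood of the closure of $\gamma$.
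\end{proposition}

\begin{proof}
In this proof a bar marks the next iterate, and not complex conjugation.

\emph{The return map.} Since $\lambda_s/\lambda_u$ is irrational, there are no resonances. We take $C^5$ coordinates $(u,v)\in\mathbb C^2$ in which $\dot u=\Lambda_uu$ and $\dot v=\Lambda_sv$ for $|u|,|v|\le2$. An orbit which enters the region $|u|,|v|\le 1$ at $(u,e^{i\chi})$ and leaves it after a time $T$ at $(e^{i\psi},v)$ satisfies
$$u=e^{i\psi-\Lambda_uT},\qquad v=e^{i\chi+\Lambda_sT}.$$
We use $(\chi,T,\psi)$ as coordinates on the entry section. The flow along $\gamma$ defines a local diffeomorphism $(\psi,v)\mapsto(\bar u,\bar\chi)$ from the exit section to the entry section.

At the homoclinic point, $\partial_\psi\bar u$ and $\partial_\zeta\bar u$ are independent over $\R$. Otherwise, differentiating the solutions on the unstable manifold in a suitable direction of the $(\psi,\zeta)$-plane would give a bounded solution excluded by (iii). So for nearby parameters $|\bar u(\psi,0)|^2$ has a nondegenerate minimum in $\psi$. By parameter-dependent rotations of $u$ and $v$, we place it at $\psi=0$ and arrange that $\bar\chi(0,0)=0$.

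Put $p=\partial_\psi\bar u(0,0)$. Then $\bar u(0,0)=i\mu p$ with $\mu$ real. Moreover $\mu=0$ for $\zeta=0$, and $\partial_\zeta\mu\ne0$. We take $(\nu,\mu)$ as parameters. Solving for $\psi$ in terms of $\re(\bar u/p)$ and $v$, we write the global map as
\begin{equation}\label{glob}
\psi=\Psi(\bar u,v),\qquad \bar\chi=\Xi(\bar u,v),\qquad \im(\bar u/p)=\mu+\re(Cv)+\Phi(\bar u,v).
\end{equation}
The functions $\Psi,\Xi,\Phi$ are uniformly $C^2$ and vanish at the origin, and so does $D\Phi$. The complex constant $C$ is nonzero because the map is a local diffeomorphism.

The return map $(\chi,T,\psi)\mapsto(\bar\chi,\bar T,\bar\psi)$ is given by \eqref{glob} with $v=e^{i\chi+\Lambda_sT}$ and $\bar u=e^{i\bar\psi-\Lambda_u\bar T}$. We set
$$f(T)=\im(e^{-\Lambda_uT}/p),\qquad g(T)=\re(Ce^{\Lambda_sT}).$$

\emph{Choice of the parameters.} We claim that there are parameters tending to $(\nu_0,0)$, and times $T_0\to\infty$ and $T_1=T_0-\theta$, with $\theta$ in a compact subset of $(0,\infty)$, such that
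\begin{equation}\label{tune}
f'(T_0)=0,\quad f(T_l)=\mu+g(T_j),\quad |g'(T_j)|\ge c_*e^{-\lambda_sT_0}\qquad(j,l\in\{0,1\})
\end{equation}
for a fixed $c_*>0$.

Take $T_0=(\arg(\Lambda_u/p)+n\pi)/\omega_u$ with $n$ a large integer, so that $f'(T_0)=0$. Then $f(T_0-\theta)=f(T_0)$ is equivalent to
$$\cos\omega_u\theta-\frac{\lambda_u}{\omega_u}\sin\omega_u\theta=e^{-\lambda_u\theta}.$$
The large roots of this equation are simple, and their spacing tends to $\pi/\omega_u$. Define
$$z_1=\frac{\Lambda_s}{e^{\Lambda_s\theta}-1},\qquad z_0=e^{\Lambda_s\theta}z_1 .$$
As $\theta\to\infty$ we have $z_1\to-\Lambda_s\notin\R$. Between consecutive roots, $\arg z_0$ changes by $\pi\omega_s/\omega_u+o(1)$. By (i) we can therefore fix a root for which neither $z_0$ nor $z_1$ is real. We continue this root smoothly in the parameters.

Next consider the equation $\mu=f(T_0)-g(T_0)$. Its right side tends to zero in $C^1$ as $n\to\infty$, so it has a continuous solution $\mu=\mu_n(\nu)$, which tends to zero uniformly. With $z=Ce^{\Lambda_sT_0}(1-e^{-\Lambda_s\theta})$ we have
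$$g(T_0)-g(T_1)=\re z,\qquad g'(T_j)=\re(zz_j).$$
Along $\mu=\mu_n(\nu)$, a continuous argument of $z$ equals $n\pi\omega_s/\omega_u+O(1)$. By (ii), on any fixed interval around $\nu_0$ it varies by more than $\pi$ once $n$ is large. So $z$ is purely imaginary at some point of that interval. Since $z_0$ and $z_1$ are not real, \eqref{tune} holds there.

\emph{The horseshoe.} Let $r=\exp(-T_0\min(\lambda_u,\lambda_s))$. By (i) there is a fixed $\vartheta<1/6$ such that $e^{-\lambda_sT_0}\ge r^{1+\vartheta}$. Consider the two disjoint boxes
$$\Pi_j=\{|\chi|,|\psi|\le r^{2/3},\ |T-T_j|\le r_j\},\qquad r_0=r^{1/3},\quad r_1=r^{1/2}.$$
For a transition from $\Pi_j$ to $\Pi_l$, the last equation of \eqref{glob} takes the form
\begin{equation}\label{rec}
g(T)-g(T_j)=f(\bar T)-f(T_l)+\rho(\chi,T,\bar T,\bar\psi).
\end{equation}
Because $u,v=O(r)$, the following estimates hold on the boxes:
\begin{itemize}
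\item $|g'(T)|\ge\frac12c_*r^{1+\vartheta}$;
\item $\rho$, $\rho_T$ and $\rho_{\bar T}$ are $O(r^{5/3})$, while $\rho_\chi$ and $\rho_{\bar\psi}$ are $O(r)$;
\item $f'(\bar T)=O(r^{4/3})$ for $l=0$, and $f'(\bar T)=O(r)$ for $l=1$;
\item $\Psi$, $\Xi$ and their first derivatives in $(\chi,T,\bar T,\bar\psi)$ are $O(r)$.
\end{itemize}

Rescale each box to a cube, with coordinates
$$\mathsf x=\chi/r^{2/3}\in[-1,1],\qquad \mathsf y=\big((T-T_j)/r_j,\ \psi/r^{2/3}\big)\in[-1,1]^2 .$$
Let $(j,l)\neq(1,1)$. In the variables $(\mathsf x,\bar{\mathsf y})$, the right side of \eqref{rec} has $C^1$ norm $O(r^{5/3})$ if $l=0$, and $O(r^{3/2})$ if $(j,l)=(0,1)$. In both cases this is $O(r^{7/6}r_j)$. Hence \eqref{rec} has a unique solution $T$ in $[T_j-r_j,T_j+r_j]$, and $(T-T_j)/r_j$ has $C^1$ norm $O(r^{1/6-\vartheta})$. The other two equations of \eqref{glob} give rescaled functions of $C^1$ norm $O(r^{1/3})$.

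Each of the three transitions therefore has the cross form
$$\bar{\mathsf x}=\mathcal F_{jl}(\mathsf x,\bar{\mathsf y}),\qquad \mathsf y=\mathcal G_{jl}(\mathsf x,\bar{\mathsf y}),$$
with maps defined on the whole cube and tending to zero in $C^1$ as $r\to0$.

For each binary sequence with no two consecutive $1$'s, these relations define a contraction on sequences of points of the cube. There is thus exactly one orbit with that itinerary, and it depends continuously on the itinerary. The union of these orbits is a compact set on which the return map is conjugate to the shift. For small $r$, tangent vectors satisfy, in the maximum norm,
$$\max(|d\bar{\mathsf x}|,|d\mathsf y|)\le\tfrac14\max(|d\mathsf x|,|d\bar{\mathsf y}|).$$
So the cone $|d\mathsf x|\le|d\mathsf y|$ is invariant and expanded by a factor at least $4$. The same holds for the opposite cone under the inverse map. The set is hyperbolic, and its unstable dimension is $\dim\mathsf y=2$. Its suspension is a hyperchaotic horseshoe, which approaches the closure of $\gamma$ as $T_0\to\infty$.
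\end{proof}

We can now state the main result.

\begin{theorem}
Let $(a,b,c,d,k)$ be any resonant double Hopf point \eqref{res}. Let $\mathcal P\subset\R^5$ be a neighbourhood of it, and let $\mathcal O\subset\R^4$ be a neighbourhood of its equilibrium $E$. Then there is a nonempty open subset of $\mathcal P$ on which system \eqref{chen} has a hyperchaotic horseshoe contained in $\mathcal O$.

If the point satisfies $0<2a<b\le200a$, this open set can be chosen in the dissipative region $c<a+b$.
\end{theorem}

\begin{proof}
Let $h$ and $\beta_*\ne0$ be the values corresponding to the given point. Take $\beta_{\max}>|\beta_*|$ and fix a small $\eps>0$. By Lemma \ref{split} there is a phase $\varphi$ for which $\partial_\varphi(\delta,\alpha)\ne0$ at $\beta=0$. Keep this $\varphi$ fixed. By analyticity, $\partial_\varphi(\delta,\alpha)$ vanishes only for a discrete set of $\beta$ in $(-\beta_{\max},\beta_{\max})$.

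Both $\alpha_0$ and $\Delta$ vanish at $\beta=0$, and neither vanishes for small $\beta\ne0$. By \eqref{asym}, the analytic functions $\alpha(\varphi,\cdot)$ and $\delta(\varphi,\cdot)$ are therefore not constant when $\eps$ is small. Hence there is $\nu_0$, arbitrarily close to $\beta_*$, such that at $\beta=\nu_0$
$$\partial_\varphi(\delta,\alpha)\neq0,\qquad \alpha\ne0,\qquad \delta\notin\mathbb Q .$$
Choose a vector $\mathbf e\in\R^2$ not parallel to $\partial_\varphi(\delta,\alpha)$ there. Consider the two-parameter subfamily of \eqref{nf} given by
$$\beta=\nu,\qquad (\delta,\alpha)=(\delta,\alpha)(\varphi,\nu)+\zeta\mathbf e .$$
For $\zeta=0$ it has the homoclinic solutions of Proposition \ref{hom}. From \eqref{roots},
$$\frac{\lambda_s}{\lambda_u}=\frac{2+\delta}{2-\delta},\qquad \frac{\omega_s}{\omega_u}=\frac{1-\eps\alpha}{1+\eps\alpha}.$$
Both ratios are $1+O(\eps)$, so conditions (i) and (ii) of Proposition \ref{horse} hold. Condition (iii) follows from the description of the bounded solutions of \eqref{var} and the choice of $\mathbf e$.

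Proposition \ref{horse} gives a hyperchaotic horseshoe within $O(\eps)$ of the origin, for a system \eqref{sys} with $\beta$ close to $\beta_*$ and $Q=(s^2+1)^2+O(\eps)$. By Section 2 this is a system \eqref{chen}. If $\eps$ and $|\nu_0-\beta_*|$ are small enough, its parameters lie in the interior of $\mathcal P$ and the horseshoe lies in the interior of $\mathcal O$. Persistence gives an open set of such parameters.

Finally, $0<2a<b\le200a$ means that $\beta_*>0$ and $h\le0.33$. Then \eqref{pos} and \eqref{asym} give $\delta>0$ at $(\nu_0,0)$ for small $\eps$. By \eqref{div}, $c<a+b$ at that point, and hence at all nearby parameters.
\end{proof}

For example, one of the pairs simulated in \cite{GC} is $a=1$, $b=3$. The Theorem shows that dissipative hyperchaos bifurcates from the two points with these values and
$$c=4,\qquad k^2=28+6\sqrt3,\qquad d=-\tfrac{73}{3}-6\sqrt3 .$$

\section{Conclusions}

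We have proved that the double Hopf bifurcation of the modified Chen system creates hyperchaos at every point where its two frequencies coincide. The hyperchaotic sets are uniformly hyperbolic and arbitrarily small, and they exist for open sets of parameters. They occur in the dissipative regime whenever $0<2a<b\le200a$.

These sets are of saddle type, and we have no lower bound for the size of the parameter windows. We do not prove that the attractor observed numerically in \cite{Gao,GC} is hyperchaotic. That question, and the corresponding one at double Hopf points with distinct frequencies, are left for future work.

\begin{thebibliography}{99}
\bibitem{BIS} I. Baldom\'a, S. Ib\'a\~nez, T.M. Seara, Hopf-Zero singularities truly unfold chaos, arXiv:1903.09023.
\bibitem{BMS} I. Baldom\'a, P. Mart\'in, D. Scarcella, Chaotic phenomena in generic unfoldings of the Hamilton Hopf bifurcation with emphasis on the restricted planar circular 3-body problem beyond the Gascheau-Routh mass ratio, arXiv:2511.05333.
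\bibitem{BIR} P.G. Barrientos, S. Ib\'a\~nez, J.A. Rodr\'iguez, Heteroclinic cycles arising in generic unfoldings of nilpotent singularities, arXiv:1507.06249.
\bibitem{BLS} L. Bugiera, E. Lenzmann, J. Sok, On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs, arXiv:1908.06774.
\bibitem{FS} A.C. Fowler, C.T. Sparrow, Bifocal homoclinic orbits in four dimensions, Nonlinearity 4 (1991).
\bibitem{GG} J.P. Gaiv\~ao, V. Gelfreich, Splitting of separatrices for the Hamiltonian-Hopf bifurcation with the Swift--Hohenberg equation as an example, Nonlinearity 24 (2011).
\bibitem{GC} G. Gambino, S.R. Choudhury, Post-double Hopf bifurcation dynamics and adaptive synchronization of a hyperchaotic system, arXiv:1202.5124.
\bibitem{GCC} G. Gambino, S.R. Choudhury, T. Chen, Modified post-bifurcation dynamics and routes to chaos from double-Hopf bifurcations in a hyperchaotic system, Nonlinear Dyn. 69 (2012).
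\bibitem{Gao} T. Gao, Z. Chen, Z. Yuan, G. Chen, A hyperchaos generated from Chen's system, Int. J. Mod. Phys. C 17 (2006).
\bibitem{GKL} S.A. van Gils, M. Krupa, W.F. Langford, Hopf bifurcation with non-semisimple 1:1 resonance, Nonlinearity 3 (1990).
\bibitem{HS} L.M. Hocking, K. Stewartson, On the nonlinear response of a marginally unstable plane parallel flow to a two-dimensional disturbance, Proc. R. Soc. Lond. A 326 (1972).
\bibitem{IY} Yu.S. Ilyashenko, S.Yu. Yakovenko, Finitely-smooth normal forms of local families of diffeomorphisms and vector fields, Russian Math. Surveys 46 (1991), 1--43.
\bibitem{KH} A. Katok, B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, 1995.
\bibitem{LL} S. Levandosky, Y. Liu, Stability of solitary waves of a generalized Ostrovsky equation, SIAM J. Math. Anal. 38 (2006).
\bibitem{Maza} S. Maza, Periodic orbits in hyperchaotic Chen systems, Electron. J. Differential Equations 2015, No. 224.
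\bibitem{Ros} O.E. R\"ossler, An equation for hyperchaos, Phys. Lett. A 71 (1979).
\bibitem{Sh} L.P. Shilnikov, The existence of a denumerable set of periodic motions in four-dimensional space in an extended neighborhood of a saddle-focus, Soviet Math. Dokl. 8 (1967).
\bibitem{Tak} F. Takens, Partially hyperbolic fixed points, Topology 10 (1971).
\bibitem{WSB} D. Wilczak, S. Serrano, R. Barrio, Coexistence and dynamical connections between hyperchaos and chaos in the 4D R\"ossler system: a computer-assisted proof, SIAM J. Appl. Dyn. Syst. 15 (2016).
\end{thebibliography}

\end{document}
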